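\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gap}{\par\vskip .5cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\two}[1]{\|#1\|_{2|2}}
\title{GAUGE INVARIANCE FROM UNITARITY\\ AT FINITE ENERGY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Massive vector fields whose tree amplitudes are bounded at all energies are
gauge fields. This paper proves a finite-energy version of that statement,
for antisymmetric cubic vertices and bounded couplings. If the four-point
amplitudes are bounded up to $\Lambda$ times the largest mass, the vector
self-couplings lie within $C\Lambda^{-3/2}$ of the structure constants of an
exact compact Lie algebra. When the Killing form is non-degenerate the
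distance is at most $C\Lambda^{-3}$, and the vector masses and vector-scalar
couplings lie within $C\Lambda^{-1}$ of those of an exact Higgs mechanism.
The constant does not depend on the number of fields and the three exponents
are optimal. The main step is a dimension-independent stability theorem for
the Jacobi identity.
\end{abstract}

\section{Introduction}

For massive vector particles gauge invariance need not be postulated.
Llewellyn Smith \cite{ls} and Cornwall, Levin and Tiktopoulos \cite{clt}
deduced it from the boundedness of tree amplitudes at high energy. Becchi's
lectures \cite{be} give a functional form of the argument. From the exact
decoupling of the longitudinal components they obtain three conclusions: the
vector couplings satisfy the Jacobi identity, the couplings to scalars form
a representation, and in the semisimple case the masses come from a vacuum
expectation value.

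On-shell methods have since completed this picture. Liu and Yin \cite{ly}
derived all the four-point conditions. Jeong, Ko and Zheng \cite{jkz}
included massless particles and showed that five-point amplitudes supply the
remaining conditions. Trott \cite{tr} allowed general cubic vertices and
described the theories in which the growth is only partly cancelled.

In these derivations the gauge group appears because certain coefficients of
the high-energy expansion vanish exactly. An effective theory, however, has
to be unitary only below its cutoff, and then the coefficients are merely
small. This does not say that there is a gauge theory nearby, since an
approximate solution of the Jacobi identity might be far from every exact
one. The deformation theory of Lie algebras \cite{nr} does not settle the
matter, because it works in a neighbourhood of a given algebra. Compactness
arguments give estimates that depend on the number of fields.

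I show here that a nearby gauge structure exists and find the optimal bound
on its distance, uniformly in the number of fields. No group is assumed at
the start. The exact four-point conditions are recovered when the cutoff is
removed. To my knowledge both this result and the algebraic theorem behind
it are new.

The closest algebraic result I know is Kitaev's dimension-independent
theorem on approximate $C^*$-algebras \cite{ki}, which concerns
associativity and is proved differently. Several of my tools are classical:
the Casimir homotopies of Lie algebra cohomology \cite{ce}, the iterative
correction of approximate structures \cite{gkr}, and the decay of gradients
under a heat flow with positive curvature \cite{bem}.

Section 2 formulates unitarity at finite energy. Section 3 states the result
and bounds the violations of the gauge identities. Section 4 constructs the
gauge algebra. Section 5 constructs the representation and the vacuum, and
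shows on $SU(2)$ examples that the exponents cannot be improved.

\section{The S-matrix}

With an unlimited number of species we must say how couplings are measured.
Any division of the indices of a tensor $X$ into two non-empty groups, inputs
and outputs, turns it into a matrix, with an operator norm $\op{\cdot}$. We
call $\|X\|$ the largest of these norms. For four indices $\two{X}$ denotes
the maximum over the divisions into two pairs only. For $SU(n)$ structure
constants, $\|f\|^2$ is the 't~Hooft coupling.

We shall constantly use the following rule. If $X$ and $Y$ are contracted
over one or more indices, and each keeps at least one free index, then
\begin{equation}
\|X\cdot Y\|\le\|X\|\,\|Y\| .\label{rule}
\end{equation}
Indeed, for any division of the free indices, one tensor carries an input
and the other an output. The contraction is then the composition of the
first with the second, each tensored with an identity.

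The unit of energy is the largest mass, and we fix a number $g\ge1$ such
that all masses lie in $[1/g,1]$. For given helicities, centre-of-mass
energy $E$ and scattering angle $\theta$, the tree amplitude $\M(E,\theta)$
of a $2\to2$ process is a matrix from incoming to outgoing pairs of species.
Unitarity applies to every normalized superposition of pairs, so the relevant
quantity is its operator norm, as in the coupled-channel analysis of
\cite{lqt}. We say that the theory is \emph{tree unitary at the scale
$\Lambda\ge10$} if, for all helicities,
\begin{equation}
\op{\M(E,\theta)}\le g\qquad\mbox{for}\quad
\frac\Lambda2\le E\le\Lambda ,\quad\frac\pi4\le\theta\le\frac{3\pi}4 .
\label{unit}
\end{equation}
This is the fixed-angle condition of \cite{clt}, imposed on a single octave
of energies.

Suppose that in this region
\begin{equation}
\M(E,\theta)=\sum_{k=1}^4E^k\M_k(\theta)+O(1) .\label{exp}
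\end{equation}
Evaluating at four fixed multiples of $\Lambda$ and inverting a Vandermonde
matrix, we get
\begin{equation}
\op{\M_k(\theta)}=O(\Lambda^{-k}) .\label{coef}
\end{equation}
If $\M_k$ is a combination of fixed, linearly independent functions of
$\theta$, each coefficient obeys the same bound. The constants denoted by
$C$ or implied by $O$ depend at most on $g$, never on the number of fields.

\section{Vector fields and approximate gauge invariance}

Consider $N$ vector fields $A^a_\mu$ with masses $m_a$ and $N'$ real scalars
$\chi^i$. Let $f_{abc}$ be any totally antisymmetric real tensor, and set
$[X,Y]^a=f_{abc}X^bY^c$ and
$G_{\mu\nu}=\p_\mu A_\nu-\p_\nu A_\mu+[A_\mu,A_\nu]$.

Following \cite{clt,ly}, we collect the vector-scalar couplings into
antisymmetric matrices $t_a$ on $S=\R^N\oplus\R^{N'}$. The block
$(t_a)_{ij}$ is arbitrary, $m_b(t_a)_{bi}$ is an arbitrary tensor symmetric
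in $a,b$, and
\begin{equation}
(t_a)_{cb}=f_{abc}\,\frac{m_b^2+m_c^2-m_a^2}{2m_bm_c} .\label{tblock}
\end{equation}
Let $v_a\in S$ be $m_a$ times the $a$-th basis vector, and write
$v(X)=X^av_a$. These definitions give identically
\begin{equation}
t_av_b-t_bv_a=f_{abc}v_c .\label{coc}
\end{equation}
With $\varphi=(0,\chi)\in S$ and
$D_\mu\varphi=\p_\mu\varphi+A^a_\mu(t_a\varphi+v_a)$, the Lagrangian is
\begin{align}
\mathcal L&=-\tfrac14G_{\mu\nu}\cdot G^{\mu\nu}
+\tfrac12D_\mu\varphi\cdot D^\mu\varphi-V(\chi)+U ,\label{lag}\\
U&=q_{abcd}A^a_\mu A^{b\mu}A^c_\nu A^{d\nu}
+\tilde q_{abcd}\epsilon^{\mu\nu\rho\sigma}A^a_\mu A^b_\nu A^c_\rho A^d_\sigma
+q'_{abij}A^a_\mu A^{b\mu}\chi^i\chi^j .\nonumber
\end{align}
Here $V$ contains the scalar mass terms and arbitrary cubic and quartic
terms. The tensors $q,\tilde q,q'$ have the symmetries of the monomials they
multiply. Thus the non-derivative quartic vertices are unrestricted, and the
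cubic ones are the bosonic vertices from which \cite{ly,jkz} start. We assume
that $f$, $t$ and the cubic coupling in $V$ have norm $\|\cdot\|\le g$, and
that the quartic couplings in $U$ and $V$ have norm $\two{\cdot}\le g$.

Call a totally antisymmetric tensor $h_{abc}$ a \emph{Lie form} if it
satisfies the Jacobi identity. Lie forms are the structure constants of
compact Lie algebras in orthonormal bases. Let $\kappa\ge0$ be the smallest
eigenvalue of $K_{ab}=f_{acd}f_{bcd}$. Our result is the following.

\emph{If (\ref{unit}) holds, there is a Lie form $h$ on $\R^N$ with}
\begin{equation}
\|f-h\|\le\frac{C\Lambda^{-3}}{\sqrt{\kappa+\Lambda^{-3}}}
\le C\Lambda^{-3/2} ,\label{res1}
\end{equation}
\emph{and the additional quartic couplings obey}
\begin{equation}
\two{q}\le C\Lambda^{-4},\qquad\two{\tilde q}\le C\Lambda^{-3},\qquad
\two{q'}\le C\Lambda^{-2} .\label{res2}
\end{equation}
\emph{If moreover $\kappa\ge1/g$, there are an exact orthogonal
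representation $t'$ of $h$ on $S$ and a vector $v_0\in S$ such that, with
$v'_a=t'_av_0$,}
\begin{equation}
\|t-t'\|+\|v-v'\|\le C\Lambda^{-1} .\label{res3}
\end{equation}

The antisymmetry of $f$ and the presence of masses for all vectors are
hypotheses here. Nothing is claimed about the invariance of $V$, which
involves five-point amplitudes \cite{jkz}. For bounded $\Lambda$ the
inequalities hold with $h=0$ and $t'=0$, so we take $\Lambda$ large.

\gap
We first estimate the two defects
\begin{equation}
J_{abcd}=f_{abe}f_{ecd}+f_{ace}f_{edb}+f_{ade}f_{ebc},\qquad
R_{ab}=[t_a,t_b]-f_{abc}t_c .\label{def}
\end{equation}
The tensor $J$ is totally antisymmetric. We write
$J(X,Y,Z)^a=J_{abcd}X^bY^cZ^d$ and $R(X,Y)=X^aY^bR_{ab}$. The amplitudes in
which these tensors appear are known \cite{ly}. We need them with remainders
uniform in $N$ and $N'$, and obtain them by the Stueckelberg method of
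\cite{clt}.

Extend (\ref{lag}) to all $\varphi=(\gamma,\chi)\in S$, replacing the
argument of $V$ by
\[
\hat\chi^i=\chi^i-\sum_a\frac{\gamma^a}{m_a}
\big(t_a(\chi+\tfrac12\gamma)\big)^i .
\]
Under the transformation
\begin{equation}
\delta A_\mu=\p_\mu\pi+[A_\mu,\pi],\qquad
\delta\varphi=-\pi^a(t_a\varphi+v_a)\label{gt}
\end{equation}
one finds, using (\ref{coc}),
\[
\delta G_{\mu\nu}=[G_{\mu\nu},\pi]+J(A_\mu,A_\nu,\pi),\qquad
\delta D_\mu\varphi=-\pi^at_aD_\mu\varphi-R(A_\mu,\pi)\varphi .
\]
Therefore
\begin{equation}
\delta\mathcal L=-\tfrac12G^{\mu\nu}\cdot J(A_\mu,A_\nu,\pi)
-D^\mu\varphi\cdot R(A_\mu,\pi)\varphi+\delta U-\delta V .\label{var}
\end{equation}
We count $\pi$ as a field. By (\ref{coc}) the quadratic terms of
$\delta\hat\chi$ cancel, so (\ref{var}) begins at fourth order.

Let $\Phi=(A,\varphi)$ be a sum of four plane waves solving the linearized
equations, and keep only terms at most linear in each wave. The tree
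amplitude $\M[\Phi]$ is the stationary value, with respect to a second-order
field $\Phi^{(2)}$, of the quartic part of the action at $\Phi+\Phi^{(2)}$.
The action is invariant through third order. Hence the source of
$\Phi^{(2)}$ is conserved and the stationary value can be computed in any
gauge. Setting $\gamma=0$ gives the amplitudes of the original theory.

Apply (\ref{gt}) to $\Phi+\Phi^{(2)}$, with $\pi$ a sum of waves of the same
four momenta. The first-order field changes by $(\p\pi,-v(\pi))$. The
second-order change does not contribute, by stationarity, and neither does
the third-order one, since $\Phi$ is on shell. The variation of $\M[\Phi]$
is therefore the quartic part of (\ref{var}) evaluated on $\Phi$.

A longitudinal polarization is $p_\mu/m+O(1/E)$. A physical configuration
thus has $A=a+\p\pi$ with bounded $a$ and $\pi$, where $a=O(1/E)$ on
longitudinal legs and $\pi=0$ on transverse ones. It is the endpoint $y=1$ of
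the path
\[
\Phi_y:\qquad A=a+y\,\p\pi,\qquad\varphi=\chi+(1-y)\,v(\pi) .
\]
At $y=0$ all wave functions are bounded. In the 't~Hooft--Feynman gauge the
propagators are $O(E^{-2})$, the cubic vertices $O(E)$ and the quartic ones
$O(1)$. So $\M[\Phi_0]=O(1)$. The terms $U(\Phi_0)$ and $\delta V$ are also
bounded. Integrating along the path we obtain
\begin{align}
\M=U(\Phi_1)-\int_0^1dy\,\Big[&\tfrac12(\p^\mu a^\nu-\p^\nu a^\mu)\cdot
J(A_\mu,A_\nu,\pi)\nonumber\\
&+\big(\p^\mu\chi+v(\p^\mu\pi+a^\mu)\big)\cdot R(A_\mu,\pi)\varphi\Big]+O(1),
\label{ward}
\end{align}
where the part linear in each wave is understood.

These estimates hold in operator norm. Indeed, up to finitely many powers of
$E$ and of the masses, each kinematic factor is a power series in the ratios
$m^2/E^2$ of the external and exchanged particles. For the angles in
(\ref{unit}) the series converges in a fixed polydisc. Each monomial acts on
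the coupling tensors by diagonal matrices on single indices, so
(\ref{rule}) applies term by term. The same expansion proves (\ref{exp}).

We now apply (\ref{coef}). Take all momenta incoming and put
$s_{ik}=2p_i\cdot p_k$. For four longitudinal legs the $E^4$ term is
proportional to
\[
(q_{abcd}s_{12}^2+q_{acbd}s_{13}^2+q_{adbc}s_{14}^2)/m_am_bm_cm_d .
\]
The three angular functions are independent, which gives the bound on $q$.

Next let leg 1 be transverse, with polarization $\epsilon$, and the others
longitudinal. At order $E^3$ the contribution of $q$ is now negligible. The
$J$ term is
$-\frac16(\p^\mu a^\nu-\p^\nu a^\mu)\cdot J(\p_\mu\pi,\p_\nu\pi,\pi)$. Its
six contractions are equal by momentum conservation and give, up to a phase,
\[
J_{abcd}\big[(p_1\cdot p_2)(\epsilon\cdot p_3)
-(\epsilon\cdot p_2)(p_1\cdot p_3)\big]/m_bm_cm_d .
\]
For $\epsilon$ in the scattering plane the bracket is
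$\pm\frac14E^3\sin\theta$ and the $\tilde q$ term vanishes. For $\epsilon$
normal to the plane the bracket vanishes, and the $\tilde q$ term is a
non-zero multiple of $\tilde q_{abcd}E^3\sin\theta/m_bm_cm_d$. We get the
bound on $\tilde q$, and
\begin{equation}
\two{J}=O(\Lambda^{-3}) .\label{Jb}
\end{equation}

Finally let every leg be longitudinal or scalar. Up to $O(\Lambda^{-3})$,
the coefficient of $E^2$ in (\ref{ward}) is that of the contact interaction
\[
-\p^\mu\big(\chi+v(\pi)\big)\cdot R(\p_\mu\pi,\pi)
\big(\tfrac12\chi+\tfrac16v(\pi)\big)
+q'_{abij}\,\p_\mu\pi^a\p^\mu\pi^b\chi^i\chi^j .
\]
Its amplitude is a combination of $s_{12},s_{13},s_{14}$, whose sum vanishes
at this order. So the differences of the three coefficients are
$O(\Lambda^{-2})$. This holds in the norm $\two{\cdot}$, since any two legs
can be taken as incoming.

For the legs $\pi^a\pi^b\chi^i\chi^j$ the coefficients are, up to a common
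factor, $4q'_{abij}$, $-(R_{ab})_{ij}$ and $(R_{ab})_{ij}$. This bounds $q'$
and one block of $R$.

For the legs $\pi^a\pi^b\pi^c$ and a fourth leg, put
$r_{abc}=w\cdot R_{ab}v_c$. Here $w$ is the $i$-th basis vector if the fourth
leg is $\chi^i$, and $w=v_d$ if it is $\pi^d$. From (\ref{coc}) we have
\[
R_{ab}v_c+R_{bc}v_a+R_{ca}v_b=J_{dabc}v_d .
\]
Hence the cyclic sum of $r$ is $O(\Lambda^{-3})$. As for a curvature tensor,
it follows that $v_d\cdot R_{ab}v_c$ is symmetric under
$(ab)\leftrightarrow(cd)$ to the same accuracy. In both cases the channel
pairing $a$ with the fourth leg then has the coefficient
$-\frac23(r_{abc}+r_{acb})+O(\Lambda^{-3})$. Subtracting the one that pairs
$b$ with the fourth leg leaves $-2r_{abc}+O(\Lambda^{-3})$.

All blocks of $R$ are now accounted for. We have proved (\ref{res2}) and
\begin{equation}
\two{R}=O(\Lambda^{-2}) .\label{Rb}
\end{equation}
Conversely, by (\ref{ward}), the bounds (\ref{res2}), (\ref{Jb}) and
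(\ref{Rb}) imply (\ref{unit}) with a larger constant. (The $\tilde q$ term
vanishes for four longitudinal legs, the scattering being planar.)

\section{The construction of the gauge algebra}

This section is purely algebraic and its constants are absolute. We prove
that \emph{for every three-form $f$ on $\R^N$ with $\two{J}\le\ep$, $\ep>0$,
there is a Lie form $h$ with}
\begin{equation}
\|f-h\|\le\frac{C\ep}{\sqrt{\kappa+\ep}} .\label{stab}
\end{equation}
Together with (\ref{Jb}) this gives (\ref{res1}). After some identities we
describe a step that halves the defect. Its iteration splits off an exact
algebra containing the strongest couplings, and we repeat this on all
scales.

\gap
Regard $f$ as the map $(Fx)_{ab}=f_{abc}x_c$, so that $\op{F}=\|f\|$ and
$K=F^\top F$. The Jacobi defect can be read as an operator $J$ on pairs of
indices, or as the map $(\cJ x)_{bcd}=x_aJ_{abcd}$. The latter is a sum of
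three permuted copies of $(F\otimes1)F$. The hypothesis controls $J$, and our
first task is to control $\cJ$.

The total antisymmetrization of $f_{pqe}f_{ebk}f_{kcd}$ in its five free
indices vanishes, since the even permutation $(pq)\leftrightarrow(cd)$
reverses its sign. Hence so does that of $f_{pqe}J_{ebcd}$, which consists of
ten terms. Contract it with $(Fx)_{pq}$. One term gives $\cJ Kx$. Up to signs
and permutations, three give $(F\otimes1)JFx$ and six give
$(1\otimes J)(F\otimes1)Fx$.

In each of these nine terms one output index comes directly from the last
factor $F$. Let $W$ on $\R^N$ and $\Omega$ on $(\R^N)^{\otimes3}$ be
non-negative matrices such that $\Omega^2$ is dominated by $W^2$ acting on
any one of the three indices. With $\vartheta=\op{(W\otimes1)F}$ we have
\[
|\Omega\cJ x|\le3\vartheta|Fx|,\qquad|\Omega\cJ Kx|\le9\vartheta\ep|Fx| .
\]
Now $|Fx|=|K^{1/2}x|$. Dividing the spectrum of $K$ at $\ep$ we obtain
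\begin{equation}
\op{\Omega\cJ K^{1/2}}\le9\vartheta\ep,\qquad
\op{\Omega\cJ}\le12\vartheta\sqrt\ep .\label{key}
\end{equation}
In particular $\|J\|=O(\sqrt\ep)$ if $\|f\|\le2$ and $\ep\le1$.

For any three-form $\sigma$ define matrices $(\sigma_a)_{cb}=\sigma_{abc}$.
On pairs of indices $J=FF^\top-\Psi$, where
$\Psi_{ab,cd}=f_{ace}f_{bde}-f_{ade}f_{bce}$. The tensor
\begin{equation}
\tau=\Psi F=FK-JF,\qquad\tau_{abc}=-2\,\mathrm{Tr}(f_af_bf_c),\label{tau}
\end{equation}
is totally antisymmetric. Moving $K$ from one index of $f$ to another
therefore costs two permuted copies of $JF$.

The same is true, up to a constant, for a smooth function $\phi$ of $K$.
Indeed, for commuting symmetric $K_1,K_2$,
\[
\phi(K_1)-\phi(K_2)=\int ds\;is\,\hat\phi(s)\int_0^1du\;
e^{isuK_1}e^{is(1-u)K_2}(K_1-K_2),
\]
and unitary matrices acting on single indices preserve our norms. Denote by
$\phi_{(i)}$ the action of $\phi(K)$ on the $i$-th index, and let
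$D=(\phi_{(i)}-\phi_{(j)})f$. For $\|f\|\le2$ we get from (\ref{rule}) and
(\ref{key})
\begin{equation}
\|D\|=O(\|J\|),\qquad\op{DK^{1/2}}=O(\ep).\label{move}
\end{equation}
In the second bound any one index of $D$ may be the input. The Fourier
representation also gives $\phi(K)-\phi(K')=O(\op{K-K'})$ for any two
symmetric matrices with bounded spectra.

We need one more identity. For a symmetric matrix $M$ let
$J(\sigma;M)_{abcd}$ be the sum of $\sigma_{abe}M_{ek}\sigma_{kcd}$ over the
cyclic permutations of $b,c,d$. For $0<\lambda<1$ put
$\sigma=\lambda f+\tau$ and $\Gamma=(\lambda+K)^{-1}$. As a map,
$\sigma=F\Gamma^{-1}-JF$, whence
\[
\sigma\Gamma\sigma^\top=\lambda FF^\top+\Psi^2-J^2+JF\Gamma F^\top J .
\]
The components of $\Psi^2$ are combinations of traces of four matrices
$f_a$. A cyclic shift of four objects is odd, so their total
antisymmetrization vanishes. Since $\Psi^2$ is antisymmetric in each pair and
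symmetric under the exchange of the pairs, its cyclic sum vanishes too. Thus
\begin{equation}
J(\sigma;\Gamma)=\lambda J+O(\|J\|^2/\lambda)\qquad(\|f\|\le2).\label{quad}
\end{equation}

\gap
We come to the halving step. Fix a smooth function $0\le\zeta\le1$ that
vanishes below $1/16$ and equals one above $1/8$. \emph{There is
$\delta_0>0$ such that, if $\|f\|\le2$ and $\|J\|\le\delta\le\delta_0$, some
three-form $f'$ satisfies}
\begin{equation}
f'=\zeta^3_{(3)}f+O(\delta),\qquad\|J(f')\|\le\delta/2 .\label{step}
\end{equation}

Equation (\ref{quad}) already gives a smaller defect, but with $\Gamma$ on
the internal line. To remove $\Gamma$ we need a matrix that can be moved
between the indices of $\sigma$ with an error much smaller than $\delta$. We
construct it by a heat flow of duration $T$. The symbol $O'$ will indicate
constants that may depend on $\lambda$ and $T$, and $\simeq$ will mean
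equality up to $O(\lambda\delta)+O'(\delta^2)$.

Start from $Y=\zeta(K)(\lambda+K)^{1/6}$ and the symmetric matrices
$\omega_a=[\sigma_a,Y]$. By (\ref{tau}) and (\ref{move}),
$\omega=O(\delta)$ uniformly in $\lambda$. Let $(J_{ab})_{dc}=J_{dabc}$, so
that $[f_a,f_b]=f_{abe}f_e+J_{ab}$. In terms of
$\mu_a=\Gamma\sigma_a=f_a+O'(\delta)$, equation (\ref{quad}) reads
\[
[\mu_a,\mu_b]-\sigma_{abk}\Gamma_{ke}\,\mu_e
=\lambda\Gamma J_{ab}+O'(\delta^2).
\]
Take the commutator with $Y$ and use $[\mu_a,Y]=\Gamma\omega_a$. Every term
on the left then contains $\omega$. At a cost $O'(\delta^2)$ we may replace
$\mu$ and $\sigma\Gamma$ by $f$, and commute $\Gamma$ with $f_a$. Multiplying
by $\Gamma^{-1}$ and writing $\p_a=[f_a,\cdot\,]$, we find
\begin{equation}
(d\omega)_{ab}\equiv\p_a\omega_b-\p_b\omega_a-f_{abe}\omega_e
=\lambda[J_{ab},Y]+O'(\delta^2)\simeq0 .\label{closed}
\end{equation}

Define a symmetric matrix $X(s)$ for $0\le s\le T$ by
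\[
\dot X=\p_c\,\omega_c(s),\qquad\omega_a(s)=\omega_a+\p_aX(s),\qquad X(0)=0 .
\]
This linear equation has bounded coefficients by (\ref{rule}), so
$X=O'(\delta)$. Since
\begin{equation}
[\p_a,\p_b]=f_{abe}\p_e+[J_{ab},\cdot\,],\label{comm}
\end{equation}
the relation $d\omega(s)\simeq0$ persists. From it and (\ref{comm}) we get
\begin{align*}
\dot\omega_a&=\p_a\p_c\omega_c\simeq\p_c\p_c\omega_a
+f_{ace}(\p_c\omega_e+\p_e\omega_c)=\p_c\p_c\omega_a ,\\
f_{ace}\p_c\omega_e&\simeq\tfrac12f_{ace}f_{cek}\omega_k
=\tfrac12K_{ak}\omega_k .
\end{align*}
Let $\alpha_c$ be the matrix $f_c$ acting on the index $a$, that is
$(\alpha_c\omega)_a=f_{ace}\omega_e$, and let $\nabla_c=\p_c+\frac12\alpha_c$.
As $\alpha_c\alpha_c=-K$, the two relations combine into
\begin{equation}
\dot\omega\simeq(\nabla_c\nabla_c-\tfrac14K)\,\omega ,\label{boch}
\end{equation}
with $K$ acting on the index $a$.

Each $\nabla_c$ generates rotations of the single indices, which are
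isometries of $\|\cdot\|$. For fixed $c$, $\exp(s\nabla_c^2)$ is a Gaussian
average of these rotations and hence a contraction. By the Trotter formula
so is $\exp(s\sum_c\nabla_c^2)$.

Now apply $\zeta(K)$ to the index $a$ in (\ref{boch}). By (\ref{move}) its
commutator with $\nabla_c\nabla_c=\p_c\p_c+\alpha_c\p_c-\frac14K$ has norm
$O(\delta)$. On its range we may replace $K$ by $\max(K,1/16)$. The resulting
semigroup has norm at most $e^{-s/64}$, and Duhamel's formula gives
\begin{equation}
\|\zeta_{(1)}\omega(T)\|\le C(e^{-T/64}+\lambda)\,\delta+O'(\delta^2).
\label{decay}
\end{equation}

Set $\Theta=Y+\Gamma X(T)$ and $Z=\Theta\Gamma^{1/2}$, and define
\[
f'(x_1,x_2,x_3)=\sigma(Zx_1,Zx_2,Zx_3).
\]
We have $Z=\zeta(K)(\lambda+K)^{-1/3}+O'(\delta)$, and so
$f'=\zeta^3_{(3)}f+O'(\delta)$ by (\ref{tau}) and (\ref{move}). Since
$\Theta\Gamma$ is symmetric, $ZZ^\top=\Theta^2\Gamma$. Thus $J(f')$ is
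$J(\sigma;\Theta^2\Gamma)$ with $Z$ inserted in its four arguments.
Furthermore
\[
\varpi_b\equiv\sigma_b\Theta-\Theta^\top\sigma_b=\omega_b(T)+O'(\delta^2),
\qquad
\sigma_b\Theta^2=(\Theta^\top)^2\sigma_b+\varpi_b\Theta+\Theta^\top\varpi_b .
\]
Using $\sigma_{abe}=(\sigma_b)_{ae}$ we obtain
\[
J(\sigma;\Theta^2\Gamma)_{abcd}=(\Theta^2)_{ea}J(\sigma;\Gamma)_{ebcd}
+\sum_{\mathrm{cycl}(bcd)}(\varpi_b\Theta+\Theta^\top\varpi_b)_{ae}
\Gamma_{ek}\sigma_{kcd}.
\]
Here $\Theta$, $Z$ and $\Gamma\sigma$ are $O(1)+O'(\delta)$. The first term
is $\simeq0$ by (\ref{quad}). In the second, the factor $Z$ on the index of
$\varpi$ supplies $\zeta(K)$ up to $O'(\delta)$, so (\ref{decay}) applies.
Hence
\[
\|J(f')\|\le C(e^{-T/64}+\lambda)\,\delta+O'(\delta^2).
\]
We fix $T$ and $\lambda$ so that the first term is at most $\delta/4$, and
then choose $\delta_0$. This proves (\ref{step}).

\gap
We can now split off the strongest couplings. \emph{There is $\ep_0>0$ with
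the following property. If $\|f\|\le r$ and $\two{J}\le\ep\le\ep_0r^2$, there
are orthogonal projections $P$ and $Q=1-P$, and a Lie form $h$ supported on
the range of $P$, such that}
\begin{gather}
\|h\|\le2r,\qquad\|Q^{\otimes3}f\|\le\tfrac34r,\label{sep1}\\
\op{\cE P}\le\frac{C\ep}r,\qquad
|\cE x|\le\frac Cr\big(|\cJ x|+\ep|x|\big),\label{sep2}
\end{gather}
\emph{where $\cE$ is the map associated with the three-form
$f-h-Q^{\otimes3}f$.}

By scaling we take $r=1$. Let $f^{[0]}=\zeta(K)^{\otimes3}f$. We claim that
$J(f^{[0]})=O(\ep)$ in the full norm. In a basis of eigenvectors of $K$ this
tensor is the cyclic sum of
\[
\zeta_a\zeta_b\zeta_c\zeta_d\sum_ef_{abe}
\big[\zeta_a^2+(\zeta_e^2-\zeta_a^2)\psi_e
+(\zeta_e^2-\zeta_a^2)(1-\psi_e)\big]f_{ecd}.
\]
Here $\psi$ is a smooth function vanishing near zero and equal to one on the
support of $\zeta$. Both $\zeta(K)$ and $\psi(K)$ are bounded multiples of
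$K^{1/2}$. The first part is therefore $O(\ep)$ by (\ref{key}), and the
second by the second bound in (\ref{move}). The third is a contraction of
$(\zeta_e^2-\zeta_a^2)f_{abe}$ with $\zeta_c(\psi_c-\psi_e)f_{ecd}$, and each
of these is $O(\sqrt\ep)$. The claim follows.

Iterating (\ref{step}) gives forms $f^{[k]}$ with defect $O(2^{-k}\ep)$ and
norm at most $1+O(\ep)\le2$. The associated maps satisfy
\[
F_{k+1}=F_k\zeta^3(K_k)+O(2^{-k}\ep),\qquad
K_{k+1}=K_k\zeta^6(K_k)+O(2^{-k}\ep).
\]
By (\ref{move}) the same relations link $F_0,K_0$ to $F,K$. There the error
is $O(\ep)$ in operator norm and $O(\sqrt\ep)$ in the full norm. Let
$f^{[\infty]}$ be a limit point of the sequence. It is a Lie form.

Take a smooth $0\le\xi\le1$ vanishing below $1/8$ and equal to one above
$1/4$. The substitution $x\mapsto x\zeta^6(x)$ leaves $\xi(x)$ and $x\xi(x)$
unchanged, and $\zeta\xi=\xi$. Summing the errors we get, in operator norm,
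\begin{gather}
\xi(K_\infty)=\xi(K)+O(\ep),\qquad
K_\infty\xi(K_\infty)=K\xi(K)+O(\ep),\nonumber\\
F_\infty\xi(K_\infty)=F\xi(K)+O(\ep).\label{lim}
\end{gather}
The last relation also holds in the full norm, with error $O(\sqrt\ep)$.

Let $P$ be the spectral projection of $K_\infty$ on $[1/4,\infty)$. Its range
is an ideal of $f^{[\infty]}$, because $K_\infty$ commutes with the adjoint
action. Let $h$ be the restriction of $f^{[\infty]}$ to this ideal, with
associated map $H=F_\infty P$. From (\ref{lim}) we have
$\xi(K)P=P+O(\ep)$ and $KP=K_\infty P+O(\ep)$. Consequently
\begin{equation}
\op{FP-H}=O(\ep),\qquad\|FP-H\|=O(\sqrt\ep),\qquad
\op{H^\top FQ}=O(\ep).\label{near}
\end{equation}
Also $K\le K\xi(K)+\frac14$ gives $QKQ\le\frac12+O(\ep)\le\frac9{16}$. This
proves (\ref{sep1}) and the first bound in (\ref{sep2}).

For the second bound let $x=Qx$ and $B=Fx$, so that
\[
(\cJ x)_{bcd}=B_{be}f_{ecd}+B_{ce}f_{edb}+B_{de}f_{ebc}.
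\]
Apply to the indices $c,d$ the map $H^+=(H^\top H)^{-1}H^\top$, where the
inverse is taken on the range of $P$. Its norm is at most 2. By (\ref{near}),
$H^+F=P+O(\ep)$, so the first term gives $(1\otimes P)B+O(\ep|x|)$.

In the other two terms $c$ and $d$ are projected by $P$. By (\ref{near}),
$(P\otimes1)B=O(\sqrt\ep\,|x|)$, and $f$ may be replaced by $h$ with a total
error $O(\ep|x|)$. The two terms then add up to the operator $\Psi$ of $h$
acting on $B$, followed by $-(H^\top H)^{-1}$ on one index. For a Lie form
$\Psi=HH^\top$, and $H^\top B=O(\ep|x|)$ by (\ref{near}). Hence
\[
|(1\otimes P)Fx|\le2|\cJ x|+C\ep|x| .
\]
Since $B$ is antisymmetric and $\cE x=(1-Q\otimes Q)B$, we have
$|\cE x|\le2|(1\otimes P)B|$. This proves the bound on the range of $Q$. It
extends to all $x$, because $\cE P=O(\ep)$ and, by (\ref{key}),
$\cJ P=\cJ\xi(K)P+O(\ep)=O(\ep)$.

\gap
It remains to sum over the scales. A single splitting makes an error
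$O(\sqrt\ep)$ and the number of scales is unbounded, so we must show that
the errors do not accumulate.

Put $r_m=(3/4)^m\|f\|$ and $Q_0=1$. As long as $r_m\ge C_2\sqrt\ep$, we apply
the splitting to $f^{(m)}=Q_m^{\otimes3}f$ on the range of $Q_m$, with
$r=r_m$. This yields $P_m$, $h_m$, $\cE_m$ and $Q_{m+1}=Q_m-P_m$. We prove by
induction that each step is allowed and that
\begin{equation}
\beta_m\equiv\Big\|f-\sum_{k<m}h_k-f^{(m)}\Big\|
=\Big\|\sum_{k<m}\cE_k\Big\|_{\mathrm{op}}\le C_1\sqrt\ep .\label{ind}
\end{equation}
The constants $C_1\le C_2$ will be chosen at the end, and no other constant
depends on them.

Assume (\ref{ind}) for $m\le n$, and let $r_n\ge C_2\sqrt\ep$. A component of
$f$ with one index projected by $Q_m$ and another by $1-Q_m$ has norm at most
$\beta_m$. Therefore
\[
\two{J(f^{(m)})}\le\ep+3\beta_m^2\le\ep'\equiv(1+3C_1^2)\,\ep ,
\]
and step $n$ is allowed provided that $\ep_0C_2^2\ge1+3C_1^2$.

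Let $\cJ_m$ be the map $\cJ$ of $f^{(m)}$. In $Q_m^{\otimes3}(F\otimes1)F$
the part whose internal index is projected by $1-Q_m$ has norm at most
$\beta_m^2$. The rest differs from the same expression for $f^{(m)}$ by at
most
\[
r_m\op{(Q_m\otimes Q_m)F(1-Q_m)}\le r_m\sum_{k<m}\op{\cE_kP_k}=O(\ep').
\]
Thus $\cJ_m=Q_m^{\otimes3}\cJ+O(\ep')$.

Split the output of $\cE_m$ by means of the projections
$Q_{m+1}\otimes Q_{m+1}$ and $Q_m\otimes Q_m-Q_{m+1}\otimes Q_{m+1}$. The
first part equals $(Q_{m+1}\otimes Q_{m+1})\cE_mP_m$ and is $O(\ep'/r_m)$.
The second parts are mutually orthogonal for different $m$. So (\ref{sep2})
gives
\begin{equation}
\beta_{n+1}\le C\op{\Omega\cJ}+\frac{C\ep'}{r_n},\qquad
\Omega^2=\sum_{m\le n}r_m^{-2}Q_m^{\otimes3}.\label{sum}
\end{equation}

We apply (\ref{key}) with $W^2=\sum_{m\le n}r_m^{-2}Q_m$. On the range of
$P_k$, $k<n$, the matrix $W$ is a scalar of size $O(1/r_k)$, while
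$\|h_k\|\le2r_k$. These ranges are orthogonal. The remainder
$f-\sum_{k<n}h_k$ has norm at most $r_n+\beta_n\le2r_n$, while
$\op{W}=O(1/r_n)$. Hence $\vartheta=O(1)$, and
\[
\beta_{n+1}\le C_0\sqrt\ep\,\Big(1+\frac{1+3C_1^2}{C_2}\Big)
\]
with an absolute constant $C_0$. Taking $C_1=2C_0$ and then $C_2$ large closes
the induction.

At the first $m$ with $r_m<C_2\sqrt\ep$ we stop and put $h=\sum_{k<m}h_k$.
This is a direct sum of Lie forms, and $\|f-h\|\le(C_1+C_2)\sqrt\ep$. That
is (\ref{stab}) for $\kappa\le(C_1+C_2)^2\ep$.

For larger $\kappa$ the final projection $Q_m$ vanishes, since
$\op{FQ_m}\le r_m+\beta_m<\sqrt\kappa$. If $n$ is the last index with
$Q_n\ne0$, then $\sqrt\kappa\le\op{FQ_n}\le2r_n$ and $\|f-h\|=\beta_{n+1}$.
The first bound in (\ref{key}) gives $\op{\Omega\cJ}=O(\ep/\sqrt\kappa)$, and
(\ref{sum}) yields $\|f-h\|=O(\ep/\sqrt\kappa)$. We have thus proved
(\ref{stab}), and with it (\ref{res1}).

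\section{Symmetry properties of the scalar couplings}

Now let $\kappa\ge1/g$. From here on $K=H^\top H$, and $R$ is defined with
$h$ in place of $f$. By (\ref{res1}) and (\ref{Rb}) we have $K\ge1/2g$ and
$\two{R}=O(\Lambda^{-2})$. The Jacobi identity for $h$ gives
\begin{equation}
\sum_{\mathrm{cycl}(abc)}\big([t_a,R_{bc}]-h_{abe}R_{ec}\big)=0 .\label{bia}
\end{equation}
As in the previous section, we use this to bound the other divisions of the
indices of $R$.

First contract (\ref{bia}) with $h_{kbc}$. This expresses $K_{ke}R_{ea}$
through
\[
h_{kbc}[t_a,R_{bc}],\qquad h_{kbc}[t_b,R_{ca}],\qquad h_{kbc}h_{abe}R_{ec}.
\]
Read each term as a map with input $k$. It is a composition in which $h$ and
$t$ send one index to two, and $R$ sends two indices to two. So $R$ has norm
$O(\Lambda^{-2})$ when the only input is a vector index.

Next apply (\ref{bia}) to $t_cx$, with $x\in S$, and sum over $c$. With
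$\mathcal C=-t_ct_c$, this expresses $R_{ab}\,\mathcal Cx$ through terms of
the types
\[
t_aR_{bc}t_cx,\quad R_{bc}t_at_cx,\quad t_cR_{ab}t_cx,\quad
h_{abe}R_{ec}t_cx,\quad h_{bce}R_{ea}t_cx .
\]
All are compositions of the same kind, acting on the two-index tensor
$t_cx$, whose length is $|\mathcal C^{1/2}x|$. In the third one the left
factor $t_c$ sends $c$ to two scalar indices, and $R$ sends two scalar
indices to $a,b$. Therefore
\[
|R\,\mathcal Cx|\le C\Lambda^{-2}|\mathcal C^{1/2}x|,\qquad
|Rx|\le C|\mathcal C^{1/2}x| ,
\]
the second bound being immediate from the definition of $R$. Dividing the
spectrum of $\mathcal C$ at $\Lambda^{-2}$ we conclude that
\begin{equation}
\delta\equiv\|R\|=O(\Lambda^{-1}).\label{Rfull}
\end{equation}

Consider forms on $\R^N$ with values in the antisymmetric matrices on $S$.
Let $\p_c=[t_c,\cdot\,]$, let $\alpha_c$ be the action of $h_c$ on all form
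indices, and let $\nabla_c=\p_c+\frac12\alpha_c$. With $e^c\wedge$ and
$\iota_c$ the exterior and interior products, put $d=e^c\wedge\nabla_c$ and
$d'=\iota_c\nabla_c$.

For an exact representation $d$ is the Chevalley--Eilenberg differential.
Its anticommutators with $\iota_c\p_c$ and with $\iota_c(\p_c+\alpha_c)$ are
the Casimir operators $\sum\p_c^2$ and $\sum(\p_c+\alpha_c)^2$ \cite{ce}.
Taking half their sum,
\begin{equation}
d^2=0,\qquad
dd'+d'd=\nabla_c\nabla_c+\tfrac14\alpha_c\alpha_c\equiv-\Delta .\label{hodge}
\end{equation}
The only property of $\p_c$ used here is $[\p_a,\p_b]=h_{abc}\p_c$. In our
case this relation has the additional term $[R_{ab},\cdot\,]$. By
(\ref{rule}), the identities (\ref{hodge}) then hold on forms of bounded
degree up to operators of norm $O(\delta)$, and so does $[d,\Delta]=0$.

The operator $\alpha_c\alpha_c$ commutes with every $\nabla_b$. On two-forms
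it equals $HH^\top-K\otimes1-1\otimes K$, so that
\[
e^{s\alpha_c\alpha_c/4}=e^{-sK/4}\otimes e^{-sK/4}
+HK^{-1}\big(e^{-sK/4}-e^{-sK/2}\big)H^\top .
\]
As before, $\nabla_c\nabla_c$ generates contractions. Hence $e^{-s\Delta}$
has norm $O(e^{-s/8g})$ on two-forms. Fix $T$ so that this norm is at most
$1/4$ for $s=T$.

Let $\rho(s)=e^{-s\Delta}R$ and $u=\int_0^Td'\rho(s)\,ds=O(\delta)$. Equation
(\ref{bia}) says $dR=0$, so $d\rho(s)=O(\delta^2)$ for $s\le T$. Then
(\ref{hodge}) gives $du=\rho(T)-R+O(\delta^2)$. The defect of $t+u$ is
\[
R+du+O(\delta^2)=\rho(T)+O(\delta^2),
\]
and its norm is at most $\delta/2$ for large $\Lambda$. On iteration the
corrections are dominated by a geometric series. We reach an exact orthogonal
representation $t'$ with $\|t-t'\|=O(\Lambda^{-1})$.

Finally take forms with values in $S$, and $\p_c=t'_c$. Now (\ref{hodge}) is
exact, and $\Delta^{-1}=\int_0^\infty e^{-s\Delta}ds$ is bounded on
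two-forms and preserves closed ones. By (\ref{coc}) the two-form
$(dv)_{ab}=t'_av_b-t'_bv_a-h_{abc}v_c$ is $O(\Lambda^{-1})$. Therefore
\[
v'=v+d'\Delta^{-1}dv
\]
satisfies $dv'=0$ and $\|v-v'\|=O(\Lambda^{-1})$. The algebra $h$ is
semisimple, so Whitehead's lemma gives $v'_a=t'_av_0$ for some $v_0\in S$.
This proves (\ref{res3}). The corrected covariant derivative is
$\p_\mu\varphi+A^a_\mu t'_a(\varphi+v_0)$, that of the Higgs mechanism.

\gap
Two examples show that the exponents are optimal. Both are built from the
$SU(2)$ model with one scalar doublet, unit masses and
$f_{abc}=k\epsilon_{abc}$, for which $J=R=U=0$. In both, (\ref{unit}) follows
with an absolute $g$ from the converse noted at the end of Section 3.

For the first, take two copies with $\Lambda^{-3/2}\le k\le1$, so that
$f_{123}=f_{456}=k$. Add the component $f_{145}=\Lambda^{-3}/k$, changing $t$
according to (\ref{tblock}). Then $J$ and $R$ are $O(\Lambda^{-3})$, and
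$\frac23k^2\le\kappa\le2k^2$. For every Lie form $h$,
\[
\Lambda^{-3}=J_{2345}\le3\,\|f-h\|\,\big(2\|f\|+\|f-h\|\big).
\]
Since $\|f\|=O(k)$, the distance $\|f-h\|$ is at least a constant times
$\Lambda^{-3}/k$. Thus (\ref{res1}) is attained up to a constant over the
whole range from $\Lambda^{-3/2}$ to $\Lambda^{-3}$.

For the second, take $\ell=\Lambda^2$ copies with $k=1$, and add scalars with
basis vectors $e_0,\dots,e_\ell$. Let the first generator of the $j$-th copy
act on them as $(e_je_0^\top-e_0e_j^\top)/\ell$, and the other generators as
zero. Call this additional block $z_a$. Then $\|z\|=\Lambda^{-1}$, $J=0$ and
\[
R_{ab}=[z_a,z_b]-f_{abc}z_c .
\]
The commutator is $O(\Lambda^{-2})$ by (\ref{rule}). In each division into
two pairs the second term is block diagonal in the label $j$, with blocks of
norm $O(1/\ell)$. Hence $\two{R}=O(\Lambda^{-2})$.

On the other hand the three-index tensor $R_{ab}e_0$ has length at least
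$\sqrt{2/\ell}$, so $\|R\|\ge\sqrt2/\Lambda$. For an exact pair $(h,t')$
within unit distance of $(f,t)$, rule (\ref{rule}) gives
$\|R\|\le C(\|f-h\|+\|t-t'\|)$. With $h$ as in (\ref{res1}), $\|t-t'\|$ is
therefore at least a constant times $\Lambda^{-1}$. No bound uniform in the
number of fields can have a better exponent than (\ref{res3}).

\end{document}
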